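\documentclass[letterpaper,11pt]{article}
\usepackage{mathtools,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\let\eps\varepsilon
\let\phi\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Cp}{Cap}

\title{Polynomial Partitioning for Varieties in Polynomial Time,\\ with an Application to Depth Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guth showed that $n$ varieties of dimension $k$ and bounded complexity in $\R^d$ admit a polynomial of degree at most $D$ whose zero set leaves $O(D^d)$ cells, each met by $O(n/D^{d-k})$ of the varieties. The known general algorithm for finding this polynomial takes time exponential in a power of $D$. For curves in $\R^3$, Aronov, Ezra, and Zahl construct a weaker decomposition, with $O(D^3\log^3D)$ cells and a boundary that is not algebraic, in time $n^2D^{O(1)}$.

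We give two algorithms that work for all $d$ and $k$, in time linear in $n$ and polynomial in $D$. The first accepts arbitrary real input. In expected time $nD^{O(1)}$ it finds a polynomial of degree $O(D\log D)$ and groups the components of the complement of its zero set into $O(D^d)$ cells, each met by $O(n/D^{d-k})$ varieties. The second accepts $\tau$-bit integer input. It is deterministic, uses $n(D\tau)^{O(1)}$ bit operations, and attains Guth's bounds with no logarithmic loss. Neither relies on the Borsuk--Ulam theorem.

As an application, we remove all depth cycles among $n$ disjoint non-vertical lines in $\R^3$ with $O(n^{3/2}\polylog n)$ cuts, found in $O(n^{3/2}\polylog n)$ expected time.
\end{abstract}

\section{Introduction}

\paragraph*{Partitioning Polynomials.}
A semi-algebraic set has \emph{complexity at most $b$} if it is defined by a Boolean combination of sign conditions on at most $b$ polynomials of degree at most $b$. Throughout, $b$ and $0\le k<d$ are constants, on which all implicit constants and exponents may depend. We write $Z(f)$ for the real zero set of $f$. Extending the theorem of Guth and Katz for points \cite{GK}, Guth proved the following for varieties; it carries over to semi-algebraic sets (see \cite{AAEZ}).

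\begin{theorem}[Guth \cite{Guth}]\label{thm:guth}
Let $\Gamma$ be a family of $n$ semi-algebraic sets in $\R^d$, of dimension at most $k$ and complexity at most $b$. For every $D\ge1$ there is a polynomial $f\ne0$ of degree at most $D$ such that each of the $O(D^d)$ connected components of $\R^d\setminus Z(f)$ meets $O(n/D^{d-k})$ members of $\Gamma$.
\end{theorem}

The proof is topological and does not say how to find $f$. For points, Agarwal, Matou\v{s}ek, and Sharir \cite{AMS} gave a randomized algorithm that is polynomial in $n$ and $D$. For $k>0$ we know of two constructions.

Aronov, Ezra, and Zahl \cite{AEZ} treat curves in $\R^3$ whose $xy$-projections have pairwise finite intersections. They obtain $O(D^3\log^3D)$ open, possibly disconnected cells, each meeting $O(n/D^2)$ curves. The boundary consists of a surface of degree $O(D\log D)$ together with vertical walls from a second level of subdivision. The expected running time is $n^2D^{O(1)}$, and for lines the dependence on $n$ drops to $n^{4/3}\polylog n$.

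Agarwal, Aronov, Ezra, and Zahl \cite{AAEZ} compute the polynomial of Theorem~\ref{thm:guth} itself, for all $d$ and $k$. They take its existence from Guth's theorem and search for its coefficients by quantifier elimination, which costs $O(n\poly(D)+e^{\poly(D)})$ expected time. This rules out taking $D$ to be a power of $n$, which is the usual way to replace a loss of $n^\eps$ in a recursion by a polylogarithmic one.

\paragraph*{Models of Computation.}
Our first algorithm runs on the real RAM, as do those of \cite{AAEZ,AMS,AEZ}. It uses arithmetic operations, comparisons, and random choices, and needs no primitive for extracting roots. Our second algorithm is analyzed in the bit model. There the input polynomials have integer coefficients of at most $\tau$ bits, and we always take $\tau\ge\log n$. Logarithms are to base $2$.

\paragraph*{Our Results.}
We obtain a running time polynomial in $D$ in all dimensions.

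\begin{theorem}[Real input]\label{thm:real}
Let $\Gamma$ be as in Theorem~\ref{thm:guth}, and let $D\ge2$. In expected time $nD^{O(1)}$ on the real RAM one can compute a polynomial $f\neq0$ of degree $O(D\log D)$ and a partition of $\R^d\setminus Z(f)$ into $O(D^d)$ open cells. Each cell is a union of connected components of $\R^d\setminus Z(f)$ and meets $O(n/D^{d-k})$ members of $\Gamma$.
\end{theorem}

\begin{theorem}[Integer input]\label{thm:bit}
If $\Gamma$ is defined by polynomials with $\tau$-bit integer coefficients, then a polynomial satisfying the conclusion of Theorem~\ref{thm:guth} can be computed deterministically with $n(D\tau)^{O(1)}$ bit operations.
\end{theorem}

For curves in $\R^3$, Theorem~\ref{thm:real} strengthens the main theorem of \cite{AEZ} in its own model. It removes the factor $\log^3D$ from the number of cells, the vertical walls, and the general position assumption, and its running time is linear in $n$. Theorem~\ref{thm:bit} matches the partition of \cite{AAEZ}, without the exponential term and without randomness. We do not know how to remove the factor $\log D$ from the degree for arbitrary real input. The exponents hidden in $D^{O(1)}$ are large, and we make no attempt to reduce them.

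Both constructions have two steps. After a Veronese lifting to $\R^N$, with $N=\Theta(D^d)$, each input set lies in a linear subspace of dimension $O(D^k)$. The first step finds a linear map after which no direction is close to more than $O(nD^k/N)$ of these subspaces. The second step cuts $\R^d$ into pieces on which the direction of the lifted point varies little. To prove Theorem~\ref{thm:bit} we impose one more balancing condition, on a tensor power of the lifting of all of $\R^d$. It makes the pieces nearly independent of each other, so that a constant number of polynomials of degree $O(D)$ separates them all.

Several ingredients are borrowed. The first step is an approximate, one-sided form of radial isotropic position \cite{Barthe,Forster}. For subspaces this is the scaling problem for Brascamp--Lieb data, solved in the bit model by Garg, Gurvits, Oliveira, and Wigderson \cite{GGOW}, and we use a determinantal potential as they do. For one-dimensional subspaces, strongly polynomial algorithms are given in \cite{DR,DTK}. To handle larger subspaces with real coefficients we start from the Wronskian subspace designs of Guruswami and Kopparty \cite{GuKo}. These have recently been applied to bipartite matching (see \cite{KS}), and robust subspace designs are studied in \cite{AEMM}. The second step draws on random hyperplane tessellations \cite{PV}, and the reduction to a small sample is from \cite{AAEZ}. The tensor condition and the colored sums of peak functions in Section~\ref{sec:bit} are elementary analogues of devices used by Donaldson \cite{Don96,Don01}.

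\paragraph*{An application: Depth cycles among lines.}
Take $n$ pairwise disjoint non-vertical lines in $\R^3$. Removing finitely many points, called \emph{cuts}, leaves relatively open connected \emph{pieces}. Write $\pi\prec\pi'$ if some point of the piece $\pi$ lies vertically below a point of the piece $\pi'$. The task is to make $\prec$ acyclic. Aronov and Sharir \cite{AS} proved that $O(n^{3/2}\polylog n)$ cuts suffice, and $\Omega(n^{3/2})$ may be needed \cite{CEG}. The algorithms known to achieve their bound have more than cubic time bounds \cite{AS,dB}. Those of \cite{AAEZ,AEZ} make $O(n^{3/2+\eps})$ cuts in $O(n^{3/2+\eps})$ expected time. We replace $n^\eps$ by a polylogarithm in both of these bounds.

\begin{theorem}\label{thm:cycles}
Given $n$ pairwise disjoint non-vertical lines in $\R^3$, one can find $O(n^{3/2}\polylog n)$ cuts that make $\prec$ acyclic, in $O(n^{3/2}\polylog n)$ expected time on the real RAM.
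\end{theorem}

\section{Polynomial Partitioning for Semi-algebraic Sets in $d$-Space}

We prove Theorem~\ref{thm:real} in Sections~\ref{sec:first}--\ref{sec:alg}, and Theorem~\ref{thm:bit} in Section~\ref{sec:bit}. We discard any empty members of $\Gamma$. We use the following algorithms from real algebraic geometry.

\begin{theorem}[Basu, Pollack, and Roy {\cite[Chapters 13, 14, 16]{BPR}}]\label{thm:bpr}
Let $\Delta\ge2$.
\begin{enumerate}[(a)]
\item Given $s$ polynomials of degree at most $\Delta$ in $d$ variables, one can list all the sign vectors they realize, and find semi-algebraic descriptions of the connected components of the realizations, with $(s\Delta)^{O(1)}$ operations.
\item A formula with $O(1)$ polynomials of degree at most $\Delta$, at most $d$ existentially quantified variables, and $\ell\ge1$ free variables is equivalent to a quantifier-free formula with $\Delta^{O(\ell)}$ polynomials of degree $\Delta^{O(1)}$. The latter can be computed with $\Delta^{O(\ell)}$ operations.
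\end{enumerate}
For integer input and a bounded number of variables, the bit complexity is polynomial in $s$, $\Delta$, and the bit length of the coefficients.
\end{theorem}

\paragraph*{Lifting.}
Fix an integer $m\ge1$ and put $N=\binom{m+d}{d}$. Let $v(x)\in\R^N$ be the vector of all monomials of degree at most $m$ in $x\in\R^d$. We identify a polynomial $g$ of degree at most $m$ with its coefficient vector, so that $g(x)=\ip{g}{v(x)}$.

\begin{lemma}\label{lem:lift}
For each $\gamma\in\Gamma$ one can compute, in time $m^{O(1)}$, a basis of a subspace $W\subset\R^N$ with $v(\gamma)\subset W$ and $\dim W=O(m^k)$. In the bit model the basis is integral and the time is $(m\tau)^{O(1)}$.
\end{lemma}

\begin{proof}
For each set $J$ of $k+1$ coordinates, describe the projection of $\gamma$ to $\R^J$ by Theorem~\ref{thm:bpr}(b). Let $g_J$ be the product of the non-zero polynomials in the description. A point of the projection at which $g_J\ne0$ would be an interior point, which is impossible since $\dim\gamma\le k$. So $g_J$ vanishes on $\gamma$. Its degree is at most a constant $b'\ge1$.

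Let $W$ be the orthogonal complement of the set of products $x^\alpha g_J$ of degree at most $m$. Fix a graded monomial order. Polynomials with distinct leading monomials are independent. Hence $\dim W$ is at most the number of monomials of degree at most $m$ that are divisible by the leading monomial of no $g_J$. In such a monomial at most $k$ exponents are $b'$ or larger. Thus $\dim W\le\binom dk(b')^{d-k}(m+1)^k$.
\end{proof}

Given sets $\gamma_1,\dots,\gamma_n$, we denote these subspaces by $W_1,\dots,W_n$ and put $h=\sum_i\dim W_i$. Note that $h\ge n$.

\paragraph*{Caps.}
We write $P_F$ for the orthogonal projection onto a subspace $F$, $\hat u$ for $u/|u|$, and $M\preceq M'$ when $M'-M$ is positive semidefinite. A non-zero $r\times N$ matrix $A$ defines
\[
p(x)=Av(x),\qquad q(x)=|p(x)|^2,\qquad \phi(x)=p(x)/|p(x)|.
\]
Here $q$ is a non-zero polynomial, and $\phi$ is defined and continuous on $\{q>0\}$. For $0\neq u\in\R^r$ define the \emph{cap}
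\[
\Cp(u)=\{x\in\R^d : 9\ip{p(x)}{u}^2>|u|^2q(x)\}.
\]
It consists of the points where $q>0$ and $|\ip{\phi(x)}{\hat u}|>1/3$.

\begin{lemma}\label{lem:light}
If $\sum_iP_{AW_i}\preceq LI$, then every cap meets at most $9L$ of the sets $\gamma_i$.
\end{lemma}

\begin{proof}
If $x\in\gamma_i\cap\Cp(u)$, then $\phi(x)$ is a unit vector of $AW_i$, so $|P_{AW_i}\hat u|^2>1/9$. On the other hand, $\sum_i|P_{AW_i}\hat u|^2\le L$.
\end{proof}

\subsection{The First Step: Balancing the Subspaces}\label{sec:first}

We look for a matrix $A$ to which Lemma~\ref{lem:light} applies with $L=O(h/N)$. Whenever a direction $u$ violates this bound, we shrink it by applying $C_u=I-\frac12\hat u\hat u^{\top}$.

Let $\vol(C|F)$ be the factor by which a linear map $C$ multiplies $(\dim F)$-dimensional volumes in $F$; it is $1$ if $F=0$. If $R$ is an orthogonal projection, then $(I-\frac12R)^2=I-\frac34R$. So $\vol(I-\frac12R\,|\,F)^2=\prod_j(1-\frac34\mu_j)$, where the $\mu_j\in[0,1]$ are the eigenvalues of $P_FRP_F$. Since $1-\frac34\mu\le2^{-\mu}$, we get
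\begin{equation}\label{eq:shrink}
\vol(I-\tfrac12R\,|\,F)\le2^{-\tr(P_FR)/2},
\qquad\text{and}\qquad
\tfrac12\le\vol(C_u|F)\le2^{-|P_F\hat u|^2/2}.
\end{equation}

If the input is degenerate or nearly so, shrinking from $A=I$ may go on for arbitrarily long. We therefore need a good starting matrix. Let $\mathcal P$ be the space of real polynomials of degree at most $2h$ in a new variable $z$, with the Euclidean norm on coefficients. Put
\[
H_i=\{g\in\mathcal P : (z-i)^{2N}\text{ divides }g\},\qquad i=1,\dots,n .
\]
With $\eta=0$, the next lemma is the Wronskian argument of \cite{GuKo}. We need it with an exponentially small tolerance.

\begin{lemma}\label{lem:design}
There is $\eta=2^{-(h+N)^{O(1)}}\le1/2$ with the following property. Let $E\subset\mathcal P$ be a subspace of dimension $j$, where $1\le j\le N$. Let $G_i\subset H_i$ be subspaces all of whose unit vectors are within distance $\eta$ of $E$. Then $\sum_i\dim G_i\le 2hj/N$.
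\end{lemma}

\begin{proof}
In this proof, $\poly$ stands for a fixed polynomial in $h+N$, independent of $\eta$. Let $g_1,\dots,g_j$ be an orthonormal basis of $E$, and let $\Wr=\det(g_a^{(l-1)})_{1\le a,l\le j}$ be its Wronskian. Up to sign, $\Wr$ does not depend on the orthonormal basis, and $\deg\Wr\le2hj$.

\emph{We first show that $|\Wr|\ge2^{-\poly}$.} For a $j$-element set $J\subset\{0,\dots,2h\}$, let $\Sigma J$ be the sum of its elements, and let $\Delta_J$ be the corresponding maximal minor of the coefficient matrix of $g_1,\dots,g_j$. The Cauchy--Binet formula gives $\sum_J\Delta_J^2=1$ and
\begin{equation}\label{eq:wr}
z^{\binom j2}\Wr(z)=\sum_J\Delta_JV_Jz^{\Sigma J},\qquad
V_J=\prod_{a,a'\in J,\ a<a'}(a'-a)\in[1,(2h)^{N^2}].
\end{equation}
We find a value of $z$ at which one term dominates. Choose $K\le\poly$ with $2^K\ge2^{2h+2}N!\,(2h)^{N^2}$. The function
\[
\chi(\xi)=\max_{J:\,\Delta_J\ne0}\bigl(\log|\Delta_J|+\xi\,\Sigma J\bigr)
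\]
is convex and piecewise linear, with integer slopes in $[0,2hN]$. It has at most $2hN$ breakpoints, so it is affine on $[\xi-K,\xi+K]$ for some $\xi\in[0,2K(2hN+1)]$. Let $J_0$ attain the maximum at $\xi$. The slope of $\chi$ on this interval is then $\Sigma J_0$.

Put $\Delta'_J=\Delta_J2^{\xi\Sigma J}$. These are the minors of the coefficient matrix after its $a$th column is multiplied by $2^{\xi a}$. Comparing values at $\xi\pm K$ shows that $|\Delta'_J|\le2^{-K}|\Delta'_{J_0}|$ whenever $\Sigma J\ne\Sigma J_0$. In particular this holds whenever $J$ arises from $J_0$ by exchanging one element. Multiply the scaled matrix on the left by the inverse of its submatrix with columns $J_0$. By Cramer's rule, all entries outside these columns are now at most $2^{-K}$ in absolute value. Consequently $|\Delta'_J|\le N!\,2^{-K}|\Delta'_{J_0}|$ for \emph{every} $J\ne J_0$.

There are at most $2^{2h+1}$ sets $J$. So at $z=2^\xi$ the sum in \eqref{eq:wr} has absolute value at least $\frac12 2^{\chi(\xi)}\ge\frac122^{\chi(0)}\ge2^{-h-2}$. As $\xi\le\poly$, it follows that $|\Wr|\ge2^{-\poly}$.

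\emph{Next we count approximate zeros.} Fix $i$ and put $e_i=\dim G_i$. The projection $P_E$ is injective on $G_i$. Choose the orthonormal basis so that its first $e_i$ vectors span $P_EG_i$. Each of them is within $2\eta$ of a vector of $G_i$. Replacing them by these vectors changes the Wronskian by at most $2^{\poly}\eta$ in norm. Afterwards $e_i$ rows of the Wronskian matrix are divisible by $(z-i)^N$. Therefore
\[
|\Wr^{(l)}(i)|\le2^{\poly}\eta\qquad\text{for }0\le l<Ne_i .
\]
Suppose that $N\sum_ie_i>2hj$. Select $2hj+1$ of these values, taking an initial segment of derivatives at each point $i$. By Hermite interpolation, they are obtained from the coefficients of $\Wr$ by an invertible integer matrix. Its entries are at most $2^{\poly}$, because $i\le n\le h$. Cramer's rule gives $|\Wr|\le2^{\poly}\eta$. For a suitable $\eta$ this contradicts the lower bound.
\end{proof}

\begin{lemma}\label{lem:balance}
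Given bases of $W_1,\dots,W_n$, one can compute a non-zero matrix $A$ with $2h+1$ rows such that $\sum_iP_{AW_i}\preceq(6h/N)I$, in time $(h+N)^{O(1)}$ on the real RAM.
\end{lemma}

\begin{proof}
Find a non-zero linear map $A_0\colon\R^N\to\mathcal P$ with $A_0W_i\subset H_i$ for all $i$. One exists, since we impose $2Nh$ homogeneous linear conditions on $N(2h+1)$ unknowns. Let $F$ be its image, and put $e=\dim F\le N$ and $F_i=A_0W_i$.

Start with $A=A_0$. Symmetric Gaussian elimination either confirms the required inequality or finds $u\neq0$ with $\sum_i|P_{AW_i}\hat u|^2>6h/N$. In the second case, replace $u$ by $P_Fu$, which does not decrease this sum, then replace $A$ by $C_uA$ and repeat. The image of $A$ is always $F$.

Suppose $T$ steps have been made, and let $C\colon F\to F$ be the product of the maps applied. By \eqref{eq:shrink},
\begin{equation}\label{eq:drop}
-\sum_i\log\vol(C|F_i)\ge3hT/N .
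\end{equation}
We bound the left side from above. Let $\sigma_1\le\dots\le\sigma_e\le1$ be the singular values of $C$; their product is $2^{-T}$. Let $c_1,\dots,c_e$ be corresponding orthonormal right singular vectors, and let $E_j$ be the span of the first $j$ of them.

Fix $i$. Scan the vectors $P_{F_i}c_a$ for $a=e,e-1,\dots,1$. Select a vector if its distance from the span of those already selected exceeds $\eta/N$, and let $J_i$ be the set of selected indices. For $0\le j\le e$, let $G_{ij}$ be the orthogonal complement, inside $F_i$, of the selected vectors with index greater than $j$. A unit vector $w\in G_{ij}$ has $|\ip{w}{c_a}|\le\eta/N$ for all $a>j$, so it is within $\eta$ of $E_j$. For $j=0$ this forces $G_{i0}=0$. Hence $|J_i|=\dim F_i$ and $\dim G_{ij}=|J_i\cap[1,j]|$. Lemma~\ref{lem:design} now gives
\begin{equation}\label{eq:partial}
\sum_i|J_i\cap[1,j]|\le2hj/N\qquad(1\le j\le e).
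\end{equation}

The selected vectors span a parallelepiped of volume at least $(\eta/N)^{|J_i|}$. Keeping only the term $J_i$ in the Cauchy--Binet expansion of $\vol(C|F_i)^2$, we obtain $\vol(C|F_i)\ge(\eta/N)^{|J_i|}\prod_{a\in J_i}\sigma_a$. The numbers $\log(1/\sigma_a)$ are non-negative and non-increasing, and their sum is $T$. Summation by parts using \eqref{eq:partial} therefore yields
\[
-\sum_i\log\vol(C|F_i)\le h\log(N/\eta)+2hT/N .
\]
Together with \eqref{eq:drop}, this gives $T\le N\log(N/\eta)=(h+N)^{O(1)}$.
\end{proof}

\subsection{The Second Step: Confining the Components to Caps}\label{sec:second}

In this section $A$ is any non-zero $r\times N$ matrix. Put $\theta=0.91$, and fix an integer $t=t(d)\ge2$ such that
\begin{equation}\label{eq:t}
26\,t^{d+1}\theta^{t-2}\le1/2 .
\end{equation}
Let $X\subset(\R^N)^{\otimes t}$ be the span of the vectors $v(x)^{\otimes t}$, $x\in\R^d$. The coordinates of $v(x)^{\otimes t}$ are the monomials of degree at most $tm$, with repetitions. So $X$ has a basis of $0/1$ vectors, one for each such monomial, and
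\[
\dim X=\binom{tm+d}{d}\le t^dN .
\]

\paragraph*{A net of directions.}
Put $\delta=1/(500\sqrt r)$. When $q(x)>0$, let $u(x)\in\Z^r$ be obtained by rounding each coordinate of $1000r\,\phi(x)$ toward zero, and let $\hat u(x)$ be its normalization. Then
\[
|\hat u(x)-\phi(x)|\le\delta .
\]
The vector $u(x)$ is determined by the signs at $x$ of the polynomials $p_i$ and $(1000r)^2p_i^2-l^2q$, for $1\le i\le r$ and $1\le l\le1000r$. By Theorem~\ref{thm:bpr}(a), the set $U$ of all the vectors $u(x)$ has size $(rm)^{O(1)}$ and can be listed in polynomial time.

Greedily choose a maximal subset $Y\subset U$ with $|\ip{\hat u}{\hat u'}|\le0.9$ for all distinct $u,u'\in Y$. By maximality,
\begin{equation}\label{eq:cover}
\text{if $q(x)>0$, then }|\ip{\hat u(x)}{\hat u}|>0.9\text{ for some }u\in Y.
\end{equation}
For the analysis only, pick for each $u\in Y$ a point $x_u$ with $u(x_u)=u$, and put $\phi_u=\phi(x_u)$. Then $|\ip{\phi_u}{\phi_{u'}}|\le0.9+2\delta<\theta$ for $u\ne u'$.

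The next bound does not depend on $A$ or $r$. Its proof combines Forster's theorem with a familiar rank estimate for entrywise powers of a Gram matrix (compare \cite{Alon}).

\begin{lemma}\label{lem:pack}
$|Y|\le2t^dN$.
\end{lemma}

\begin{proof}
Put $s=|Y|$, and assume $s\ge N$. Within this proof, perturb the points $x_u$ so that any $N$ of the vectors $v(x_u)$ are independent, keeping the strict inequalities $q(x_u)>0$ and $|\ip{\phi_u}{\phi_{u'}}|<\theta$. This is possible because each of the determinants involved is a non-zero polynomial in the points. Forster's theorem \cite{Forster} states that for $s\ge N$ vectors in such general position there is an invertible matrix $B$ for which the unit vectors $\psi_u=Bv(x_u)/|Bv(x_u)|$ satisfy $\sum_u\psi_u\psi_u^{\top}=(s/N)I$. In particular, $\sum_{u,u'}\ip{\psi_u}{\psi_{u'}}^2=s^2/N$.

Let $G$ be the Gram matrix of the unit vectors $\phi_u^{\otimes(t-1)}\otimes\psi_u$. They lie in $(A^{\otimes(t-1)}\otimes B)X$, so $G$ has rank at most $t^dN$. By the Cauchy--Schwarz inequality and \eqref{eq:t},
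\[
s^2=(\tr G)^2\le t^dN\tr(G^2)\le t^dN\bigl(s+\theta^{2t-2}s^2/N\bigr)\le t^dNs+s^2/2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:slabs}
In expected time $(rm)^{O(1)}$ one can compute a polynomial $f\ne0$ of degree $O(m\log(2rm))$ such that every connected component of $\R^d\setminus Z(f)$ lies in $\Cp(u)$ for some $u\in Y$.
\end{lemma}

\begin{proof}
Call a pair $(u,u')\in U^2$ \emph{distant} if $w=\hat u-\hat u'$ has length at least $1/2$. Say that $a\in\{-1,1\}^r$ \emph{separates} the pair if $|\ip{a}{\hat u}|\le4$ and $|\ip aw|\ge1/4$.

For uniformly random $a$, the second moment of $\ip aw$ is $|w|^2$ and the fourth is at most $3|w|^4$. By the Paley--Zygmund inequality, $|\ip aw|\ge|w|/2$ with probability at least $3/16$. By Chebyshev's inequality, $|\ip a{\hat u}|>4$ with probability at most $1/16$. So $a$ separates a given distant pair with probability at least $1/8$. Hence, with probability at least $1/2$, a set $\mathcal A$ of $\lceil8\ln(2|U|^2)\rceil$ independent vectors separates all distant pairs. We check this, and draw again if necessary. Let
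\[
f=q\prod_{a\in\mathcal A}\ \prod_{l=0}^{21}\bigl(25\ip ap^2-l^2q\bigr),
\]
where factors that vanish identically are omitted.

Let $\Omega$ be a component of $\R^d\setminus Z(f)$, and suppose that $x,x'\in\Omega$ give a distant pair $(u(x),u(x'))$. Take $a\in\mathcal A$ separating it. As $|a|\delta=0.002$, the continuous function $\ip a\phi$ has absolute value at most $4.002$ at $x$, and its values at $x$ and $x'$ differ by more than $1/5$. Thus it takes a value $l/5$, with $l$ an integer and $|l|\le21$, somewhere in $\Omega$. The corresponding factor was not omitted, since $\ip a\phi$ takes a whole interval of values. So $f$ vanishes in $\Omega$, a contradiction.

Now fix $x_0\in\Omega$, and take $u\in Y$ as in \eqref{eq:cover} for $x_0$. Every $x\in\Omega$ satisfies $|\ip{\phi(x)}{\hat u}|>0.9-\frac12-\delta>\frac13$.
\end{proof}

\subsection{Algorithmic Aspects}\label{sec:alg}

To make the running time linear in $n$ we work with a sample, as in \cite{AAEZ}.

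\begin{lemma}\label{lem:sample}
There is $n_0=(2m)^{O(1)}$ such that $n_0$ independent uniform draws from $\Gamma$ have the following property with probability at least $1/2$. For every polynomial $g$ of degree at most $2m$, the fraction of $\Gamma$ and the fraction of the sample that meet $\{g>0\}$ differ by at most $1/N$.
\end{lemma}

\begin{proof}
Regard the $\ell=\binom{2m+d}{d}$ coefficients of $g$ as free variables. By Theorem~\ref{thm:bpr}(b), whether a given $\gamma$ meets $\{g>0\}$ is determined by the signs of $2^{\poly(m)}$ polynomials of degree $\poly(m)$ in these variables. The standard bound on the number of sign vectors \cite[Chapter 7]{BPR} shows that at most $(s2^{\poly(m)})^{O(\ell)}$ subsets are cut out on any $s$ members of $\Gamma$. This set system therefore has VC-dimension at most $\poly(m)$. In a system of VC-dimension $\nu$, a sample of size $O(\nu\eps^{-2}\log(2/\eps))$ estimates all fractions to within $\eps$ with probability at least $1/2$ \cite{VC}. Take $\eps=1/N$.
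\end{proof}

\paragraph*{Putting the steps together.}
We now state precisely what the algorithm returns.

\begin{theorem}[Theorem~\ref{thm:real} restated]\label{thm:restated}
Let $\Gamma$ be as in Theorem~\ref{thm:guth}, and let $D\ge2$. In expected time $nD^{O(1)}$ one can compute a polynomial $f\ne0$ of degree $O(D\log D)$ and polynomials $g_1,\dots,g_s$ of degree at most $2D$, with $s=O(D^d)$, such that:
\begin{enumerate}[(A)]
\item Each connected component of $\R^d\setminus Z(f)$ lies in one of the sets $\{g_j>0\}$.
\item Each set $\{g_j>0\}$ meets $O(n/D^{d-k})$ members of $\Gamma$.
\end{enumerate}
Let the cell $K_j$ be the union of the components for which $j$ is the least index that works in (A). Within the same time bound one can describe every $K_j$ and list the members of $\Gamma$ that meet it.
\end{theorem}

\begin{proof}
Put $m=D$ and draw a sample as in Lemma~\ref{lem:sample}. Apply Lemmas~\ref{lem:lift} and~\ref{lem:balance} to the sample. We have $h=O(n_0D^k)$, so the matrix $A$ has $D^{O(1)}$ rows. Compute $Y$, and compute $f$ by Lemma~\ref{lem:slabs}. Let the $g_j$ be the polynomials defining the caps $\Cp(u)$, $u\in Y$. All of this takes expected time $D^{O(1)}$. Property (A) holds, and $s=O(D^d)$ by Lemma~\ref{lem:pack}.

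By Lemma~\ref{lem:light}, each cap meets at most $54h/N$ sampled sets. So with probability at least $1/2$, every cap meets at most
\[
(54h/n_0+1)\,n/N=O(n/D^{d-k})
\]
members of $\Gamma$. We verify this by testing each set against each cap, using Theorem~\ref{thm:bpr}(a), and restart if the bound fails. The same theorem describes the components, decides which caps contain them, and tests each input set against each component. These tests take $nD^{O(1)}$ time.
\end{proof}

\subsection{A Sharper Construction for Integer Coefficients}\label{sec:bit}

The logarithm in Lemma~\ref{lem:slabs} comes from a union bound. We avoid it by asking more of $A$. For an $N\times N$ matrix $A$, define the positive semidefinite matrix $M(A)$ by
\[
w^{\top}M(A)w=\frac1h\sum_i|P_{AW_i}w|^2+\frac1{t\dim X}\tr\bigl(P_{A^{\otimes t}X}\,(ww^{\top}\otimes I)\bigr),
\]
where $I$ acts on the last $t-1$ tensor factors. Its trace is at most $2$. Call $A$ \emph{fully balanced} if $A\neq0$ and $M(A)\preceq(26/N)I$. We first show that such a matrix gives a partition of degree $O(m)$, and then show how to find one. We use the notation of Section~\ref{sec:second} with $r=N$, and put $\beta=26t^{d+1}$.

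\begin{lemma}\label{lem:bessel}
If $A$ is fully balanced, then $\sum_{u\in Y}\ip w{\hat u}^2\le5\beta$ for every unit vector $w$.
\end{lemma}

\begin{proof}
Let $\mu=\max_{|w|=1}\sum_{u\in Y}\ip w{\phi_u}^2$. The Gram matrix of the vectors $\xi_u=\phi_u^{\otimes t}$ has absolute row sums at most $1+\theta^{t-2}\mu$, so its norm is at most this number. The $\xi_u$ lie in $A^{\otimes t}X$, and hence
\[
\sum_u\xi_u\xi_u^{\top}\preceq(1+\theta^{t-2}\mu)\,P_{A^{\otimes t}X}.
\]
Multiply by $ww^{\top}\otimes I$, for a maximizing $w$, and take traces. The left side becomes $\mu$. Full balance and \eqref{eq:t} give
\[
\mu\le(1+\theta^{t-2}\mu)\cdot\frac{26\,t\dim X}{N}\le(1+\theta^{t-2}\mu)\beta\le\beta+\mu/2 .
\]
So $\mu\le2\beta$. Finally, $\sum_u\ip w{\hat u}^2\le2\mu+2|Y|\delta^2\le5\beta$ by Lemma~\ref{lem:pack}.
\end{proof}

\begin{lemma}\label{lem:peaks}
Given a fully balanced rational matrix $A$, one can compute in deterministic polynomial time a polynomial $f\ne0$ such that every connected component of $\R^d\setminus Z(f)$ lies in $\Cp(u)$ for some $u\in Y$. Its degree is at most $c_dm$, where $c_d$ depends only on $d$.
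\end{lemma}

\begin{proof}
Join distinct $u,u'\in Y$ by an edge if $|\ip{\hat u}{\hat u'}|\ge1/2$. By Lemma~\ref{lem:bessel}, every vertex has fewer than $20\beta$ neighbors. Greedy coloring splits $Y$ into at most $20\beta$ non-empty independent sets $Y_c$.

Put $s_u(x)=\ip{\phi(x)}{\hat u}^2$. If $s_u(x)$ and $s_{u'}(x)$ are both at least $3/4$, then the lines spanned by $u$ and $u'$ are within $30^\circ$ of $\phi(x)$, and so within $60^\circ$ of each other. Thus the sets $\{s_u\ge3/4\}$, $u\in Y_c$, are pairwise disjoint.

Fix an integer $a=a(d)\ge1$ with $10\beta(3/4)^{a-1}<(4/5)^a$, and define
\[
f_c=2\sum_{u\in Y_c}\frac{\ip pu^{2a}}{|u|^{2a}}-\Bigl(\frac45\Bigr)^aq^a,
\qquad f=q\prod_cf_c .
\]
These polynomials have rational coefficients, and $\deg f\le(2+40\beta a)m$. Where $q>0$, the sign of $f_c$ is that of $2\sum_{u\in Y_c}s_u^a-(4/5)^a$. It is positive if $s_u\ge4/5$ for some $u\in Y_c$. This happens at $x_u$, so $f\ne0$. It is negative if $s_u<3/4$ for all $u\in Y_c$, because $\sum_us_u\le5\beta$.

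Let $\Omega$ be a component and $x_0\in\Omega$. By \eqref{eq:cover}, some $u\in Y$ has $s_u(x_0)>(0.9-\delta)^2>4/5$. Let $c$ be its color. Then $f_c$ is positive at $x_0$, and hence on all of $\Omega$. So $\Omega$ is covered by the finitely many disjoint, relatively closed sets $\Omega\cap\{s_{u'}\ge3/4\}$, $u'\in Y_c$. Being connected, it equals one of them, and therefore lies in a cap.
\end{proof}

To find a fully balanced matrix we again shrink violating directions. This time we control the process by the lattice $A\Z^N$: when it acquires short vectors, we project them away.

Recall that the \emph{covolume} of a lattice is the product of the Gram--Schmidt lengths $|b_i^*|$ of any basis; for the zero lattice it is $1$. Call a lattice \emph{thick} if it has a basis with all $|b_i^*|\ge1$. Tensor powers of a thick lattice are thick, because a Kronecker product of upper triangular matrices is upper triangular. Every sublattice of a thick lattice, of any rank, has covolume at least $1$; to see this, choose for it a basis in echelon form with respect to the $b_i$. The algorithm of Lenstra, Lenstra, and Lov\'asz \cite{LLL} finds, in polynomial time, a \emph{reduced} basis of a rational lattice, which satisfies $|b_i^*|^2\le2|b_{i+1}^*|^2$ for all $i$.

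\begin{lemma}\label{lem:full}
Suppose each $W_i$ is given by a basis of integer vectors of length at most $2^\sigma$, where $\sigma\ge\log n$ is a positive integer. Then a fully balanced rational matrix with $(N\sigma)^{O(1)}$-bit entries can be computed deterministically with $n(N\sigma)^{O(1)}$ bit operations.
\end{lemma}

\begin{proof}
We maintain an invertible rational matrix $S$ and a rational subspace $E\subset\R^N$. They determine $A=\Pi S$, where $\Pi$ is the orthogonal projection onto $(SE)^\perp$, and the lattice $\Lambda=A\Z^N$. Initially $E=0$ and $S=2^\lambda I$, with $\lambda=\sigma+2N$. We alternate two steps.

\begin{description}
\item[Prune.] Compute a reduced basis $b_1,b_2,\dots$ of $\Lambda$. Let $j$ be the largest index with $|b_j^*|\le2$, or $j=0$ if there is none. Replace $E$ by the preimage under $A$ of the span of $b_1,\dots,b_j$.
\item[Shrink.] Compute a symmetric matrix $\widetilde M$ whose entries are multiples of $N^{-2}$ and are within $N^{-2}$ of those of $M(A)$. If $\widetilde M\preceq(25/N)I$, stop. Otherwise find by Gaussian elimination an integer vector $u$ with $\hat u^{\top}\widetilde M\hat u>25/N$, and replace $S$ by $C_uS$.
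\end{description}
We have $\|\widetilde M-M(A)\|\le1/N$. So $M(A)\preceq(26/N)I$ when we stop, and $\hat u^{\top}M(A)\hat u\ge24/N$ when we shrink. Below, primes denote values after a step.

\emph{The lattice stays thick.} Pruning composes $A$ with the orthogonal projection $\pi$ whose kernel is spanned by $b_1,\dots,b_j$. The new lattice has the basis $\pi b_{j+1},\pi b_{j+2},\dots$, whose Gram--Schmidt lengths all exceed $2$. For a shrinking step we have $A'=\Pi'C_uA$ and $A=\Pi C_u^{-1}A'$. So $\Pi'C_u$ maps the image of $A$ bijectively onto that of $A'$, and reduces distances by a factor of at most $2$. The Gram--Schmidt lengths therefore remain at least $1$.

\emph{There are few shrinking steps.} Let $\Lambda_i$ and $\Lambda_X$ be the lattices generated by the given basis of $W_i$ and by the $0/1$ basis of $X$. Put
\[
\Psi=\frac1h\sum_i\log\covol(A\Lambda_i)+\frac1{t\dim X}\log\covol(A^{\otimes t}\Lambda_X).
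\]
By thickness, $\Psi\ge0$ at all times. By Hadamard's inequality, initially $\Psi\le(\lambda+\sigma)+(\lambda+\frac12\log N)\le3\lambda$.

Pruning does not increase $\Psi$. Indeed, let $L=A\Lambda_i$ and $L_0=L\cap\ker\pi$. By rationality, $L_0$ spans the kernel of $\pi$ on the span of $L$. The projection of $L$ orthogonal to $L_0$ has covolume $\covol(L)/\covol(L_0)\le\covol(L)$, and the contraction $\pi$ maps it bijectively onto $\pi L$. The same argument applies to $A^{\otimes t}\Lambda_X$ and $\pi^{\otimes t}$.

In a shrinking step, $A\Lambda_i$ is mapped by $C_u$ followed by a contraction, and $A^{\otimes t}\Lambda_X$ is mapped by $C_u\otimes I$ followed by a contraction. Ranks are preserved. By \eqref{eq:shrink}, with $R=\hat u\hat u^{\top}$ and $R=\hat u\hat u^{\top}\otimes I$, the potential drops by at least $\frac12\hat u^{\top}M(A)\hat u\ge12/N$. Thus the number $T$ of shrinking steps made so far always satisfies $T\le\lambda N/4$.

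\emph{The matrix $A$ stays non-zero.} Put $\kappa=\log\covol(S(E\cap\Z^N))$, which is initially $0$. Shrinking does not increase $\kappa$. Pruning increases $\dim E$ by $j$ and changes $\kappa$ by $\sum_{i\le j}\log|b_i^*|$. Since the basis is reduced, $|b_i^*|\le2^{(j-i)/2}\cdot2\le2^N$ for $i\le j$. Hence $\kappa\le N\dim E$. On the other hand, \eqref{eq:shrink} gives $\vol(S|E)\ge2^{\lambda\dim E-T}$. Combining the two bounds,
\begin{equation}\label{eq:height}
(\lambda-N)\dim E+\log\covol(E\cap\Z^N)\le T\le\lambda N/4 .
\end{equation}
The logarithm is non-negative and $\lambda-N\ge\lambda/2$. So $\dim E\le N/2$, and $A\ne0$.

\emph{The numbers stay short.} The entries of $\widetilde M$ have $O(\log N)$ bits, so each $u$ has $N^{O(1)}$ bits, whatever happened in earlier rounds. Thus $S$ has $(N\sigma)^{O(1)}$ bits. We store $E$ by its basis in reduced echelon form. The entries of this basis are ratios of maximal minors of a basis of $E\cap\Z^N$, and by \eqref{eq:height} these minors are at most $2^T$ in absolute value. So $A$ also has $(N\sigma)^{O(1)}$ bits. To obtain $\widetilde M$, compute each of the $n+1$ summands of $M(A)$ exactly, round it to $O(\log(nN))$ bits, add, and round again. A round therefore costs $n(N\sigma)^{O(1)}$ bit operations.
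\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bit}]
If $D<c_d$, take $f=1$. Otherwise put $m=\lfloor D/c_d\rfloor$, and apply Lemmas~\ref{lem:lift}, \ref{lem:full}, and~\ref{lem:peaks} to the whole family $\Gamma$. This takes $n(D\tau)^{O(1)}$ bit operations and gives a polynomial $f\neq0$ of degree at most $D$. Every component of $\R^d\setminus Z(f)$ lies in a cap. Full balance implies $\sum_iP_{AW_i}\preceq(26h/N)I$. By Lemma~\ref{lem:light}, every cap meets at most $234h/N=O(n/D^{d-k})$ sets.
\end{proof}

\section{An Application: Removing Depth Cycles among Lines}

We prove Theorem~\ref{thm:cycles}. The following lemma is the level argument of Aronov and Sharir \cite{AS}. We include a proof that covers degenerate positions and shows what has to be computed.

\begin{lemma}\label{lem:level}
Given $n$ pairwise disjoint non-vertical lines and a polynomial $f\ne0$ of degree at most $\Delta$, where $\Delta\ge2$, one can find $O(n\Delta^2)$ cuts in time $n\Delta^{O(1)}$ with the following property. After these and any further cuts, the lines of any remaining cycle all meet a common connected component of $\R^3\setminus Z(f)$.
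\end{lemma}

\begin{proof}
Call a vertical plane \emph{exceptional} if it contains an input line and lies in $Z(f)$. There are at most $\Delta$ such planes. Cut every line where it crosses an exceptional plane that does not contain it. A piece in an exceptional plane is now comparable only with pieces in the same plane. The input lines in that plane are parallel, so such a piece belongs to no cycle.

Let $\ell(s)$ be an affine parametrization of a line that lies in no exceptional plane, and put $g(s,z)=f(\ell(s)+(0,0,z))$. This polynomial is non-zero. Let $\tilde g$ be the square-free part of $zg$. The resultant of $\tilde g$ and $\partial\tilde g/\partial z$ with respect to $z$ is a non-zero polynomial in $s$ of degree $O(\Delta^2)$, divisible by the leading coefficient of $\tilde g$ in $z$. Cut $\ell$ at its real roots. Over each remaining interval, the real zeros of $\tilde g$ form finitely many disjoint continuous graphs, one of which is $z=0$. The zeros of $g$ consist either of all these graphs or of all but $z=0$.

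Define the \emph{level} of a point as twice the number of points of $Z(f)$ strictly below it on its vertical line, plus $1$ if the point itself is in $Z(f)$. By the above, the level is finite and constant on each piece of $\ell$. If $x$ is vertically below $x'$ and both levels are finite, then the level of $x$ is at most that of $x'$. Equality holds only if the closed segment $xx'$ misses $Z(f)$.

All pieces of a cycle must therefore have the same level, and the closed vertical segments that join consecutive pieces miss $Z(f)$. In particular the common level is even, so the pieces themselves miss $Z(f)$. The union of these pieces and segments is connected, and so lies in one component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
If $n$ is below a suitable constant, cut each line wherever it crosses the vertical plane through another line. A remaining cycle would lie in one vertical plane, which is impossible because the lines there are parallel.

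Otherwise apply Theorem~\ref{thm:restated} with $d=3$, $k=1$, and $D=\lceil n^c\rceil$, for a small constant $c>0$. Make the cuts of Lemma~\ref{lem:level}. Then, for each of the $O(D^3)$ cells, recurse on the $O(n/D^2)$ lines that meet it. If a cycle survived, all its lines would belong to one subproblem. Its pieces would be contained in pieces of the solution to that subproblem, and those would form a cycle, contrary to the induction hypothesis.

The work outside the recursive calls takes expected time $nD^{O(1)}$ and makes $O(nD^2\log^2D)$ cuts. For small enough $c$, both quantities are $O(n^{3/2})$. The sizes $n_j$ of the subproblems always satisfy
\[
n_j\le n^{1-c}\qquad\text{and}\qquad\sum_jn_j^{3/2}=O\bigl(D^3(n/D^2)^{3/2}\bigr)\le C n^{3/2},
\]
for a constant $C\ge2$. The recursion has depth $O(\log\log n)$, and its $i$th level contributes $O(C^in^{3/2})$ to both the number of cuts and the expected time. Both totals are $O(n^{3/2}\polylog n)$.

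A cut is stored as a univariate polynomial together with the Thom encoding of one of its roots. Such encodings can be computed and compared in time polynomial in the degrees \cite[Chapter 10]{BPR}. To order the cuts along a line, insert them into a balanced search tree in order of increasing degree. Each insertion takes $O(\log n)$ comparisons, at a cost polynomial in the degree of the cut being inserted. For small enough $c$, this adds only a logarithmic factor to the time.
\end{proof}

\begin{remarks}
(a) The recursion needs the bound $O(D^3)$ on the number of cells, while it tolerates the factor $\log D$ in the degree. With $O(D^3\log^3D)$ cells, as in \cite{AEZ}, the same calculation would give only $n^{3/2}2^{O((\log\log n)^2)}$ cuts.

(b) Lemmas~\ref{lem:bessel} and~\ref{lem:peaks} do not depend on integrality. To obtain degree $D$ on the real RAM, it would therefore suffice to find a fully balanced matrix with a number of arithmetic operations polynomial in $n$ and $N$ alone. We leave this open.
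\end{remarks}

\end{document}
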